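\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title[The boundary case of Butler's theorem]
{The boundary case of Butler's theorem and its applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\length}{length}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{step}{Step}
\newtheorem{case}{Case}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{conventions}{Conventions}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
By a theorem of Butler, the sections of two semistable bundles on a
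curve of genus $g$ multiply surjectively if both slopes are at least
$2g$ and one of them is larger. We determine when surjectivity fails
for two stable bundles of slope exactly $2g$. As an application, we
classify the line bundles of slope $2g$ and fiber degree at least two
on stable ruled surfaces that are not normally generated. They are very
ample, live over hyperelliptic curves, and occur only when the ruled
surface has even invariant. Finally, we deduce that $K_X+4A$ is normally
generated for every ample divisor $A$ on a geometrically ruled
surface $X$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

Let $C$ be a smooth projective curve of genus $g$ with canonical bundle
$K$, and let $F_1$ and $F_2$ be semistable vector bundles on $C$. Butler
proved that the multiplication map
$$
m(F_1,F_2)\colon H^0(F_1)\otimes H^0(F_2)\to H^0(F_1\otimes F_2)
$$
is surjective if $\mu(F_1)\geq 2g$ and $\mu(F_2)>2g$ (see
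\cite[Theorem 2.1]{butler}). This extends the classical theorem of
Castelnuovo, Mattuck, and Mumford (see \cite{mumford}), and it is the
basic tool for the normal generation of line bundles on ruled
varieties. It says nothing when both slopes are equal to $2g$. For line
bundles this boundary case is classical: a line bundle of degree $2g$
on a curve of genus $g\geq 2$ fails to be normally generated exactly when
it is not very ample or the curve is hyperelliptic (see
\cite{lange-martens} and \cite{green-lazarsfeld}). In this paper, we treat
the boundary case in arbitrary rank and apply it to ruled surfaces.

\medskip

Our first result is the following. When $C$ is hyperelliptic, $\iota$
denotes the hyperelliptic involution and $H$ denotes the line bundle of
the $g^1_2$.

\begin{thm}[Multiplication maps in slope $2g$]\label{thm1.1}
Let $F_1$ and $F_2$ be stable bundles of slope $2g$ on a smooth
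projective curve $C$ of genus $g\geq 2$.
\begin{itemize}
\item[(i)] Assume that $C$ is hyperelliptic. Then $m(F_1,F_2)$ fails to
be surjective if and only if
$$
F_2\simeq H^{2g}\otimes \iota^*F_1^*.
$$
In this case the cokernel has dimension one, unless
$F_1\simeq F_2\simeq H^g$, when it has dimension $g$.
\item[(ii)] Assume that $C$ is not hyperelliptic. Then $m(F_1,F_2)$ fails
to be surjective if and only if there is an exact sequence
$$
0\to K\otimes F_2^*\to K^{\oplus \alpha}\oplus
\mathcal O_C^{\oplus \beta}\to F_1\to 0
$$
for some integers $\alpha,\beta\geq 0$.
\end{itemize}
\end{thm}

The following remark shows how restrictive the condition in (ii) is.

\begin{rem}\label{rem1.2}
Comparing degrees, we get $(g-1)\alpha=g\rk F_1-\rk F_2$. Hence
$m(F_1,F_2)$ is surjective on a non-hyperelliptic curve whenever
$\rk F_1\not\equiv \rk F_2 \pmod{g-1}$. For two line bundles, the
sequence exists exactly when $F_1\simeq F_2\simeq K(x+y)$ for some
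$x,y\in C$. There are also examples with different ranks. Take for $F_1$
a very ample line bundle of degree $2g$, for the sequence its evaluation
sequence, and for $F_2$ any stable quotient-dual summand of the kernel,
twisted by $K$; when the kernel is stable, this gives ranks $1$ and $g$.
\end{rem}

Let $\pi\colon X=\mathbb P(E)\to C$ be a geometrically ruled surface and
let $L$ be a line bundle of positive degree on the fibers. By Butler's
theorem, $L$ is normally generated if $\mu^-(\pi_*L)>2g$. Suppose that
$\mu^-(\pi_*L)=2g$. If $E$ is not stable, then $L$ has degree $2g$ on a
section of $\pi$, so the classical obstructions on that section come into
play. If $E$ is stable, then there is no such section. The question is
then whether the cokernel of $m(\pi_*L,\pi_*L)$ survives in
$H^0(X,L^2)$. Our main theorem answers it.

\begin{thm}[Normal generation on stable ruled surfaces]\label{thm1.3}
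Let $E$ be a stable bundle of rank two on a smooth projective curve $C$
of genus $g\geq 2$, and let $\pi\colon X=\mathbb P(E)\to C$ be the
projection. Let $L$ be a line bundle on $X$ of degree at least two on the
fibers such that $\mu(\pi_*L)=2g$. Then $L$ is normally generated unless
both of the following conditions hold.
\begin{itemize}
\item[(a)] $C$ is hyperelliptic and $\iota$ lifts to an involution of
$X$ with only isolated fixed points.
\item[(b)] $L\simeq \omega_{X/C}^{-1}\otimes \pi^*H^g$.
\end{itemize}
If {\em{(a)}} and {\em{(b)}} hold, then $\deg E$ is even, $L$ is very
ample, and the map $S^2H^0(X,L)\to H^0(X,L^2)$ has a one-dimensional
cokernel. Over every hyperelliptic curve there is a stable bundle $E$
satisfying {\em{(a)}}.
\end{thm}

From here on, we discuss adjoint bundles. Mukai asked whether $K_X+4A$ is
normally generated for every ample divisor $A$ on a smooth projective
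surface $X$, and more generally whether $K_X+(p+4)A$ has property $N_p$
(see \cite[Section 4]{ein-lazarsfeld}). Bounds of this kind are known
when $A$ is very ample \cite{ein-lazarsfeld} or base point free
\cite{bangere-lacini}. Caucci and Park \cite{caucci-park} recently found
a surface on which $K_X+5A$ is not normally generated, so the expected
statement really depends on the surface. For geometrically ruled
surfaces, Butler's theorem gives the normal generation of $K_X+mA$ for
$m\geq 5$. Homma \cite{homma} treated elliptic base curves, and higher
syzygies are studied in \cite{gallego-purnaprajna} and \cite{park}. The
case $m=4$ with $E$ stable of odd degree falls exactly on the boundary of
Butler's theorem. Since the exceptions in Theorem \ref{thm1.3} have even
degree, we obtain:

\begin{cor}[Adjoint bundles on ruled surfaces]\label{cor1.4}
Let $X$ be a $\mathbb P^1$-bundle over a smooth projective curve. Let
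$A_1,\ldots,A_4$ be ample divisors and let $B$ be a nef divisor on $X$.
Then $K_X+A_1+\cdots+A_4+B$ is normally generated. In particular,
$K_X+4A$ is normally generated for every ample divisor $A$.
\end{cor}

We add two remarks on the scope of these results.

\begin{rem}\label{rem1.5}
The exceptional line bundles of Theorem \ref{thm1.3} are numerically
equivalent to $K_X+4A$, where $A$ is a $\mathbb Q$-divisor with $A^2=1$
and $A\cdot D\geq 1$ for every curve $D$ (see Lemma \ref{lem6.3}). Thus
Corollary \ref{cor1.4} does not follow from these inequalities. It uses
the integrality of $A$ through the parity of $\deg E$.
\end{rem}

\begin{rem}\label{rem1.6}
We do not settle Mukai's question for arbitrary surfaces. We also prove
nothing about property $N_p$ for $p\geq 1$, and Theorem \ref{thm1.3} is
restricted to bundles of rank two.
\end{rem}

The method of encoding a failure of surjectivity by an extension to which
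all sections lift, and then applying Clifford's theorem, is due to Green
and Lazarsfeld \cite{green-lazarsfeld}. We combine it with the Clifford
bound of Re \cite{re} and with the unitary structure of stable bundles
\cite{narasimhan-seshadri}.

\medskip

The paper is organized as follows. In Section \ref{sec2}, we collect the
results that we quote. In Section \ref{sec3}, we prove Theorem
\ref{thm1.1}, in a form that also covers polystable bundles. In Section
\ref{sec4}, we prove two lemmas on stable ruled surfaces. In Sections
\ref{sec5} and \ref{sec6}, we treat non-hyperelliptic and hyperelliptic
base curves, respectively. In Section \ref{sec7}, we complete the proofs
of Theorem \ref{thm1.3} and Corollary \ref{cor1.4}.

\begin{conventions}
All varieties are complex. The letter $C$ denotes a smooth projective
curve of genus $g$, and $g\geq 2$ except in Theorem \ref{thm2.2}, Lemma
\ref{lem7.1}, and Corollary \ref{cor1.4}. We write $\mu$ for the slope,
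and $\mu^-$ for the smallest slope of the Harder--Narasimhan filtration.
Projective bundles parametrize quotients. An ample line bundle $L$ is
{\em{normally generated}} if $S^kH^0(L)\to H^0(L^k)$ is surjective for
every $k\geq 1$. We use additive and multiplicative notation for line
bundles interchangeably.
\end{conventions}

\section{Preliminaries}\label{sec2}

In this section, we recall the facts on vector bundles that we need.

\begin{thm}[{see \cite{narasimhan-seshadri} and \cite{donaldson}}]
\label{thm2.1}
A vector bundle on $C$ is polystable if and only if it carries a
projectively flat unitary connection. It is stable if and only if the
connection is irreducible. In degree zero the connection can be taken to
be flat.
\end{thm}

We use the following standard consequences without comment. Holomorphic
sections of a unitary flat bundle are parallel. Tensor products and
symmetric powers of polystable bundles are polystable. Direct summands
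of a polystable bundle are parallel. A map between polystable bundles of
the same slope is a projection onto a direct summand followed by the
inclusion of a direct summand.

\begin{thm}[{\cite[Theorem 2.1]{butler}}]\label{thm2.2}
Let $F_1$ and $F_2$ be vector bundles on $C$ such that
$\mu^-(F_1)\geq 2g$ and $\mu^-(F_2)>2g$. Then $m(F_1,F_2)$ is surjective.
\end{thm}

We need Clifford's inequality together with its equality cases.

\begin{lem}\label{lem2.3}
Assume that $C$ is not hyperelliptic. Let $G$ be a semistable bundle of
rank $r$ with $-2\leq \mu(G)\leq 2g$. Then
$$
h^0(G)\leq \frac{\deg G}{2}+r.
$$
If equality holds, then $\mu(G)\in\{-2,2g\}$, or
$G\simeq \mathcal O_C^{\oplus r}$, or $G\simeq K^{\oplus r}$.
\end{lem}

\begin{proof}
By Riemann--Roch, the difference of the two sides does not change when
$G$ is replaced by $K\otimes G^*$. So we may assume $\mu(G)\leq g-1$. If
$\mu(G)<0$, then $h^0(G)=0$. If $0\leq\mu(G)<1$, then no nonzero section
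vanishes at a point. Hence $h^0(G)\leq r$, and $G$ is trivial if
$h^0(G)=r$. Finally, Re \cite{re} proved that a semistable bundle with
$1\leq\mu(G)\leq 2g-3$ on a non-hyperelliptic curve satisfies
$h^0(G)\leq(\deg G+r)/2$.
\end{proof}

Let us give a name to the objects that we have to classify.

\begin{defn}[Obstructions]\label{def2.4}
Let $F_1$ and $F_2$ be polystable bundles of slope $2g$. An
{\em{obstruction}} for $(F_1,F_2)$ is a linear form $e$ on
$H^0(F_1\otimes F_2)$ that vanishes on the image of $m(F_1,F_2)$. It is
{\em{nondegenerate}} if it does not vanish identically on
$H^0(F'_1\otimes F_2)$ or on $H^0(F_1\otimes F'_2)$ for any nonzero
direct summands $F'_i$ of $F_i$.
\end{defn}

\begin{rem}\label{rem2.5}
By Serre duality, a linear form $e$ on $H^0(F_1\otimes F_2)$ is the class
of an extension
\begin{equation}\label{eq2.1}
0\to K\otimes F_2^*\to G\to F_1\to 0.
\end{equation}
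The functoriality of Serre duality gives the following.
\begin{itemize}
\item[(i)] The form $e$ is an obstruction if and only if every section of
$F_1$ lifts to $G$. Since $K\otimes F_2^*$ is semistable of slope $-2$,
this means $h^0(G)=h^0(F_1)$.
\item[(ii)] A map $F'\to F_1$ from a vector bundle lifts to $G$ if and
only if $e$ vanishes on the image of $H^0(F'\otimes F_2)$.
\item[(iii)] For a direct summand $F'_2$ of $F_2$, the push-out of
\eqref{eq2.1} along $K\otimes F_2^*\to K\otimes F_2'^*$ splits if and only
if $e$ vanishes on $H^0(F_1\otimes F'_2)$.
\end{itemize}
\end{rem}

\section{Multiplication maps in slope \texorpdfstring{$2g$}{2g}}
\label{sec3}

In this section, we describe all obstructions and prove Theorem
\ref{thm1.1}. We begin with non-hyperelliptic curves.

\begin{prop}\label{prop3.1}
Assume that $C$ is not hyperelliptic. Let $F_1$ and $F_2$ be polystable
of slope $2g$, and let $e$ be a nondegenerate obstruction. Then the
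bundle $G$ in \eqref{eq2.1} is isomorphic to
$K^{\oplus\alpha}\oplus\mathcal O_C^{\oplus\beta}$, where
$(g-1)\alpha=g\rk F_1-\rk F_2$.
\end{prop}

\begin{proof}
We put $r_i=\rk F_i$. Then $\deg G=2gr_1-2r_2$ and $\rk G=r_1+r_2$. By
Remark \ref{rem2.5} (i),
$$
h^0(G)=h^0(F_1)=(g+1)r_1=\frac{\deg G}{2}+\rk G.
$$
The Harder--Narasimhan slopes of $G$ lie in $[-2,2g]$. Therefore every
Harder--Narasimhan quotient attains equality in Lemma \ref{lem2.3}, and
$h^0(G)$ is the sum of the numbers $h^0$ of these quotients.

Suppose that $G$ has a semistable subbundle of slope $2g$. The kernel of
its map to $F_1$ is zero or semistable of slope $2g$, and it lies in
$K\otimes F_2^*$. So the kernel is zero, and the subbundle maps
isomorphically onto a direct summand of $F_1$. This contradicts
nondegeneracy by Remark \ref{rem2.5} (ii).

Suppose that $G$ has a semistable quotient bundle $G'$ of slope $-2$. The
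cokernel of $K\otimes F_2^*\to G'$ is zero or semistable of slope $-2$,
and it is a quotient of $F_1$. So it is zero. Then $G'$ is a direct
summand of $K\otimes F_2^*$ along which the push-out splits. This
contradicts nondegeneracy by Remark \ref{rem2.5} (iii).

Thus we have an exact sequence
$0\to K^{\oplus\alpha}\to G\to\mathcal O_C^{\oplus\beta}\to 0$, which is
exact on global sections. Hence it splits. The formula for $\alpha$
follows by comparing degrees.
\end{proof}

For the rest of this section, except in the proof of Theorem
\ref{thm1.1}, let $C$ be hyperelliptic. Let $q\colon C\to\mathbb P^1$ be
the double cover and let $R$ be its ramification divisor. We have
$H=q^*\mathcal O(1)$ and $K\simeq H^{g-1}$. We fix an isomorphism
$$
H^{2g}\simeq K(R).
$$
A section $s$ of $H^{2g}\otimes\mathcal T$ then has a residue
$\Res_ws\in\mathcal T_w$ at every $w\in R$. Serre duality, applied to
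$$
0\to K\otimes\mathcal T\to K(R)\otimes\mathcal T\to
\mathcal T|_R\to 0,
$$
gives the following form of the residue theorem.

\begin{lem}\label{lem3.2}
Let $\mathcal T$ be a vector bundle on $C$, and let
$\lambda_w\in\mathcal T_w^*$ for $w\in R$. Then
$\sum_w\lambda_w(\Res_ws)=0$ holds for every
$s\in H^0(H^{2g}\otimes\mathcal T)$ if and only if the $\lambda_w$ are
the values of a global section of $\mathcal T^*$.
\end{lem}

Let $\mathcal U_1$ and $\mathcal U_2$ be polystable bundles of degree
zero, and put $F_i=H^g\otimes\mathcal U_i$. At a point of $R$, the fibers
of $\mathcal U_2$ and $\iota^*\mathcal U_2$ coincide. So every
$\beta\in H^0((\mathcal U_1\otimes\iota^*\mathcal U_2)^*)$ defines a
linear form
\begin{equation}\label{eq3.1}
e_\beta(s)=\sum_{w\in R}\beta(w)(\Res_ws)
\end{equation}
on $H^0(F_1\otimes F_2)$.

\begin{prop}\label{prop3.3}
With this notation, the following hold.
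\begin{itemize}
\item[(i)] If $\mathcal U_1$ is trivial and $\mathcal U_2$ has no trivial
summand, then $m(F_1,F_2)$ is surjective.
\item[(ii)] The image of $m(H^g,H^g)$ is
$H^0(\mathbb P^1,\mathcal O(2g))$. It is a complement to the
$g$-dimensional space $H^0(H^{2g}(-R))$.
\item[(iii)] If neither $\mathcal U_i$ has a trivial summand, then
$\beta\mapsto e_\beta$ is an isomorphism from
$H^0((\mathcal U_1\otimes\iota^*\mathcal U_2)^*)$ onto the space of
obstructions. In particular, every obstruction kills the sections that
vanish along $R$.
\end{itemize}
\end{prop}

\begin{proof}
Since $q_*\mathcal O_C=\mathcal O\oplus\mathcal O(-g-1)$, we have
$H^0(H^g)=H^0(\mathbb P^1,\mathcal O(g))$, and (ii) follows. If
$\mathcal U_i$ has no trivial summand, then
$$
H^1(F_i\otimes H^{-1})=H^1(K\otimes\mathcal U_i)=0.
$$
Hence $q_*F_i$ is a sum of line bundles of nonnegative degree on
$\mathbb P^1$. Sections of such bundles multiply surjectively. This
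proves (i).

We prove (iii). The curve $D=C\times_{\mathbb P^1}C$ is the union of the
diagonal and the graph of $\iota$. These meet transversally at the points
$(w,w)$ with $w\in R$. By the previous paragraph, the map
$$
H^0(F_1)\otimes H^0(F_2)\to
H^0(\mathbb P^1,q_*F_1\otimes q_*F_2)=H^0(D,F_1\boxtimes F_2)
$$
is surjective. A section on $D$ is a pair
$$
(s,s')\in H^0(F_1\otimes F_2)\times H^0(F_1\otimes\iota^*F_2)
$$
with $s|_R=s'|_R$. Thus $s$ lies in the image of $m(F_1,F_2)$ if and only
if its residues are those of a section of
$H^{2g}\otimes\mathcal U_1\otimes\iota^*\mathcal U_2$. By Lemma
\ref{lem3.2}, this happens if and only if $e_\beta(s)=0$ for every
$\beta$. So the obstructions are exactly the forms $e_\beta$.

Suppose that $e_\beta=0$. By Lemma \ref{lem3.2} again, $\beta$ agrees
along $R$ with a section of $(\mathcal U_1\otimes\mathcal U_2)^*$. These
two sections glue to an element of
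$$
H^0(D,\mathcal U_1^*\boxtimes\mathcal U_2^*)
=H^0(\mathbb P^1,q_*\mathcal U_1^*\otimes q_*\mathcal U_2^*).
$$
This space is zero, because $H^0(\mathcal U_i^*)=0$ forces
$q_*\mathcal U_i^*$ to be a sum of line bundles of negative degree.
Therefore $\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.1}]
We first prove (i). Write $F_i=H^g\otimes\mathcal U_i$ with
$\mathcal U_i$ stable of degree zero. The space
$\Hom(\iota^*\mathcal U_2,\mathcal U_1^*)$ has dimension one if
$F_2\simeq H^{2g}\otimes\iota^*F_1^*$, and is zero otherwise. Hence (i)
follows from Proposition \ref{prop3.3}.

We next prove (ii). A nonzero obstruction for two stable bundles is
nondegenerate, so Proposition \ref{prop3.1} gives the exact sequence.
Conversely, suppose that the sequence is given, and put $r_i=\rk F_i$.
Then $(g-1)\alpha=gr_1-r_2$ and $\alpha+\beta=r_1+r_2$. So the middle
term has $g\alpha+\beta=(g+1)r_1=h^0(F_1)$ independent sections. The
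sequence does not split, since $\mu(F_1)>2g-2$. By Remark \ref{rem2.5}
(i), its class is a nonzero obstruction.
\end{proof}

\section{On stable ruled surfaces}\label{sec4}

In this section, we fix the notation for the proof of Theorem
\ref{thm1.3} and prepare two lemmas.

\medskip

Let $E$ be a stable bundle of rank two on $C$, and let
$\pi\colon X=\mathbb P(E)\to C$ be the projection, with fiber $f$. We put
$$
\xi=c_1(\mathcal O_X(1))-\frac{\deg E}{2}f.
$$
Then $\xi$ is nef, $\xi^2=0$, $\xi\cdot f=1$, and
$K_X\equiv-2\xi+(2g-2)f$. If a line bundle is numerically equivalent to
$b\xi+\nu f$ with $b\geq 0$, then its direct image is polystable of rank
$b+1$ and slope $\nu$, and its higher direct images vanish. In
particular, it has no higher cohomology if $\nu>2g-2$.

Write $C=\mathbb H/\Gamma$, where $\mathbb H$ is the upper half plane. By
Theorem \ref{thm2.1}, we have $X=(\mathbb H\times\mathbb P^1)/\Gamma$ for
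a representation
$$
\rho\colon\Gamma\to PU(2)=SO(3).
$$
The stability of $E$ means that $\rho(\Gamma)$ fixes no point of
$\mathbb P^1$.

Let $L$ be as in Theorem \ref{thm1.3}. Thus $L\equiv a\xi+2gf$ with
$a\geq 2$. We put
$$
F=\pi_*L.
$$
This is a polystable bundle of rank $a+1$ and slope $2g$. Its fiber is
the space $U=S^a\mathbb C^2$ of binary forms of degree $a$, and its
projective monodromy is induced by $\rho$. The multiplication map
$F\otimes F\to\pi_*L^2$ is a split surjection. Hence a linear form $e$ on
$H^0(X,L^2)$ that kills all products of two sections of $L$ can be
regarded as an obstruction for $(F,F)$. We call it an {\em{obstruction
for $L$}}. It is invariant under the exchange of the two factors.

\begin{lem}\label{lem4.1}
Every nonzero obstruction for $L$ is nondegenerate.
\end{lem}

\begin{proof}
Suppose that $e$ vanishes on $H^0(F'\otimes F)$ for a nonzero direct
summand $F'$ of $F$. We show that $e=0$.

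The summand $F'$ corresponds to a $\Gamma$-invariant subspace $U'$ of
$U$. Let $\theta$ be the greatest common divisor of the forms in $U'$,
and let $y\leq a$ be its degree. The divisor of $\theta$ is
$\Gamma$-invariant, so it defines a divisor $Y\geq 0$ on $X$. Every
component $Y_k$ of $Y$ is \'etale over $C$, of degree $d_k\geq 2$ because
$\rho(\Gamma)$ has no fixed point. Write $Y_k\equiv d_k\xi+\nu f$. Then
$Y_k^2=2d_k\nu$, while the adjunction formula gives $Y_k^2=2\nu$.
Therefore $Y_k\equiv d_k\xi$.

Two coprime binary forms of degree $a-y$ generate all forms of degree at
least $2(a-y)-1$. Hence $U'\cdot U=\theta\cdot S^{2a-y}\mathbb C^2$. So
$F'\otimes F\to\pi_*(L^2(-Y))$ is surjective. It splits, since both
bundles are polystable of slope $4g$. Thus $e$ vanishes on
$H^0(L^2(-Y))$.

It remains to remove the components of $Y$ one at a time. Suppose that
$0\leq Y'<Y'+Y_k\leq Y$ and that $e$ vanishes on $H^0(L^2(-Y'-Y_k))$. We
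have $H^1(L(-Y_k))=H^1(L(-Y'-Y_k))=0$. So all sections of $L|_{Y_k}$ and
of $L(-Y')|_{Y_k}$ extend to $X$. Both line bundles have degree
$$
2gd_k=2g(Y_k)-2+2d_k>2g(Y_k).
$$
By Theorem \ref{thm2.2}, the products of their sections span
$H^0(Y_k,L^2(-Y'))$. Therefore $H^0(L^2(-Y'))$ is spanned by products and
by $H^0(L^2(-Y'-Y_k))$, and $e$ vanishes on it. By induction, $e=0$.
\end{proof}

The second lemma is linear algebra. A bilinear form on $U$ is called a
{\em{Hankel form}} if it factors through the multiplication map
$U\otimes U\to S^{2a}\mathbb C^2$. For $x\in\mathbb P^1$, we denote by
$\ev_x$ the evaluation at $x$, which is defined up to a scalar.

\begin{lem}\label{lem4.2}
Let $h$ be an automorphism of $U$ that is a scalar multiple of the one
induced by a nontrivial element of $PU(2)$ with fixed points $x$ and $y$.
If both $\varphi$ and $\varphi(\cdot,h\,\cdot)$ are Hankel forms, then
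$$
\varphi=c_1\ev_x\otimes\ev_x+c_2\ev_y\otimes\ev_y
$$
for some $c_1,c_2\in\mathbb C$.
\end{lem}

\begin{proof}
Choose linear forms $u$ and $v$ vanishing at $y$ and $x$, respectively,
and put $u_i=u^{a-i}v^i$. Then $hu_i=c\lambda^iu_i$ with $c\neq0$ and
$\lambda\neq1$. We have $\varphi(u_i,u_j)=\varphi_{i+j}$ for some numbers
$\varphi_k$, and $\lambda^j\varphi_{i+j}$ depends only on $i+j$. If
$0<k<2a$, then two consecutive values of $j$ occur among the pairs
$(i,j)$ with $i+j=k$. Hence $\varphi_k=0$ unless $k=0$ or $k=2a$.
\end{proof}

\section{Non-hyperelliptic base curves}\label{sec5}

In this section, we show that there are no exceptions over
non-hyperelliptic curves. An obstruction produces a linear system on $X$
with many base points, and Clifford's theorem on a member of this system
leads to a contradiction.

\begin{prop}\label{prop5.1}
If $C$ is not hyperelliptic, then every obstruction for $L$ is zero.
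\end{prop}

\begin{proof}
Suppose that $e$ is a nonzero obstruction. We put $r=a+1$ and
$$
M=L-\pi^*K\equiv a\xi+2f,\qquad P=L+\pi^*K,\qquad W=\pi_*M=F\otimes K^{-1}.
$$
By Lemma \ref{lem4.1} and Proposition \ref{prop3.1}, the class $e$ is
that of an extension
$$
0\to W^*\to G=K^{\oplus r}\oplus\mathcal O_C^{\oplus r}\to F\to 0.
$$
The map $K^{\oplus r}\to F$ is given by $r$ sections of $W$. They are
linearly independent because $\Hom(K,W^*)=0$. Let
$\Lambda\subset H^0(X,M)$ be their span. By Remark \ref{rem2.5} (ii),
$e$ vanishes on the subspace $\Lambda\cdot H^0(X,P)$ of $H^0(X,L^2)$. Let
$\mathcal I$ be the base ideal of $\Lambda$, and let $\Phi$ be the fixed
part. The rest of the proof has four steps.

\setcounter{step}{0}
\begin{step}\label{step5.1}
We claim that $\Lambda\cdot H^0(P)=H^0(\mathcal I\otimes L^2)$.

Write $\Phi\equiv y\xi+\nu f$. Then $y\geq0$ and $\nu\geq0$. Put
$M'=M-\Phi$. Let $\Lambda'\subset H^0(M')$ be the moving part of
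$\Lambda$, and let $\mathcal I'$ be its base ideal. Two general sections
$s_1,s_2\in\Lambda'$ define a finite scheme $Z'$, possibly empty. For
every line bundle $T$, we have the Koszul sequence
$$
0\to T-2M'\to(T-M')^{\oplus2}\to\mathcal I_{Z'}\otimes T\to0.
$$
Since $P-M'\equiv y\xi+(4g-4+\nu)f$, we have $H^1(P-M')=0$. Taking
$T=P+M'$, we obtain
$$
H^0(\mathcal I_{Z'}\otimes(P+M'))=s_1H^0(P)+s_2H^0(P).
$$
Moreover, $(K_X-P+2M')\cdot\xi=4-2g-2\nu<0$ because $g\geq3$. As $\xi$ is
nef, Serre duality gives $H^2(P-2M')=0$. Taking $T=P$, we obtain
$H^1(\mathcal I_{Z'}\otimes P)=0$. So $H^0(P)\to H^0(P|_{Z'})$ is
surjective. It follows that $\Lambda'\cdot H^0(P)$ maps onto
$H^0((\mathcal I'/\mathcal I_{Z'})\otimes(P+M'))$ and contains
$H^0(\mathcal I_{Z'}\otimes(P+M'))$. Hence it equals
$H^0(\mathcal I'\otimes(P+M'))$. Multiplying by the equation of $\Phi$,
we get the claim.
\end{step}

\begin{step}\label{step5.2}
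We put $F'=\pi_*(\mathcal I\otimes L)\subset F$. The image of
$F'\otimes F$ in $\pi_*L^2$ lies in $\pi_*(\mathcal I\otimes L^2)$. By
Step \ref{step5.1} and Remark \ref{rem2.5} (ii), the inclusion
$F'\subset F$ lifts to an inclusion $F'\subset G$.

The map $K^{\oplus r}\to F$ factors through $F'$. The composite
$K^{\oplus r}\to F'\to G$ is the inclusion of the first summand, since
the two maps differ by an element of $\Hom(K^{\oplus r},W^*)=0$. Hence
$K^{\oplus r}\to F$ is injective. In other words, $\Lambda$ restricts
isomorphically onto $H^0(f,M|_f)$ for a general fiber $f$. In particular,
$\Phi$ is a sum of fibers and $\rk F'=r$. Since $F'\subset G$, we have
$\deg F'\leq(2g-2)r$. Thus
\begin{equation}\label{eq5.1}
\length(F/F')\geq2r=2a+2.
\end{equation}
\end{step}

\begin{step}\label{step5.3}
We show that $\Phi=0$. Suppose that $\Phi$ contains the fiber over
$x\in C$. Then $W(-x)$ is polystable of slope one and is generically
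generated by its sections.

Let $W_1$ be a stable summand of $W(-x)$. Choose $\rk W_1$ sections of
$W_1$ that are generically independent. Their determinant vanishes
somewhere, so some nonzero section of $W_1$ has a zero. By stability,
$W_1$ has rank one. Therefore $W(-x)\simeq\bigoplus_i\mathcal O_C(y_i)$
for some points $y_i$.

It follows that the monodromy on $U$ is simultaneously diagonalizable.
So $\rho(\Gamma)$ is abelian. An abelian subgroup of $SO(3)$ without a
fixed point on $\mathbb P^1$ is a Klein four-group. Hence the ratios of
the eigenvalues of the monodromy on $U$ are $\pm1$, and the value $-1$
occurs. So $\mathcal O_C(y_i-y_j)$ has order two for some $i$ and $j$.
Then $C$ is hyperelliptic, which is a contradiction.
\end{step}

\begin{step}\label{step5.4}
By Step \ref{step5.3}, the base scheme $Z$ of $\Lambda$ is finite. Since
$F/F'$ embeds into $\pi_*(L|_Z)$, the inequality \eqref{eq5.1} gives
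$\length Z\geq2a+2$. By Step \ref{step5.2}, the rational map defined by
$\Lambda$ sends a general fiber isomorphically onto a rational normal
curve of degree $a$.

Suppose first that the image of this map is a curve. Then the map is the
composite of a pencil without fixed components and the Veronese
embedding of degree $a$. The pencil lies in $H^0(M_1)$ for a line bundle
$M_1$ with $aM_1=M$. The bundle $\pi_*M_1$ is stable of rank two and slope
$2/a$, and the pencil generates it generically. As in Step \ref{step5.3},
some nonzero section of $\pi_*M_1$ has a zero. This is impossible, since
$2/a\leq1$.

Thus the image is a surface, and a general member $D$ of $\Lambda$ is
integral by Bertini's theorem. Its normalization $\widetilde D$ has
degree $a$ over $C$. So its genus $\gamma$ satisfies
$$
\gamma\geq a(g-1)+1\geq2a+1.
$$
The restriction of $\Lambda$ to $\widetilde D$ is an $a$-dimensional space
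of sections. Let $d>0$ be the degree of its moving part. If $D'$ is
another general member, then the scheme $D\cap D'$ contains $Z$. Hence
$$
d\leq M^2-\length Z\leq4a-(2a+2)=2a-2.
$$
So $\widetilde D$ carries a line bundle of degree $d$ with $0<d<\gamma$
and with at least $a\geq d/2+1$ independent sections. By Clifford's
theorem, $\widetilde D$ is hyperelliptic. A curve dominated by a
hyperelliptic curve has gonality at most two. This contradicts the
assumption on $C$.
\end{step}
Therefore no nonzero obstruction exists.
\end{proof}

\section{Hyperelliptic base curves}\label{sec6}

In this section, $C$ is hyperelliptic. We translate Proposition
\ref{prop3.3} into a statement on the monodromy and solve it.

\medskip

Let $\widehat\Gamma$ be the group of all lifts of $\mathrm{id}_C$ and
$\iota$ to $\mathbb H$. It contains $\Gamma$ with index two and has a
presentation
\begin{equation}\label{eq6.1}
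\widehat\Gamma=\langle j_1,\ldots,j_{2g+2}\mid
j_1^2=\cdots=j_{2g+2}^2=j_1\cdots j_{2g+2}=1\rangle.
\end{equation}
Let $\mathcal J\subset\widehat\Gamma\setminus\Gamma$ be the set of
elements of order two. Each of them is conjugate to some $j_i$. The fixed
points of the elements of $\mathcal J$ are exactly the points of
$\mathbb H$ over $R$. For any fixed $j\in\mathcal J$, the products $jj'$
with $j'\in\mathcal J$ generate $\Gamma$.

\begin{lem}\label{lem6.1}
Condition {\em{(a)}} of Theorem \ref{thm1.3} holds if and only if $\rho$
extends to a homomorphism $\widehat\rho\colon\widehat\Gamma\to SO(3)$
with $\widehat\rho(j)\neq1$ for every $j\in\mathcal J$. In this case,
$\deg E$ is even.
\end{lem}

\begin{proof}
An extension $\widehat\rho$ defines an involution of $X$ over $\iota$.
Conversely, such an involution is induced by an isomorphism between
$\iota^*E$ and a twist of $E$. This isomorphism preserves the flat unitary
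projective structures, so the involution comes from an extension
$\widehat\rho$. The involution acts by $\widehat\rho(j)$ on the fiber over
the fixed point of $j$. So its fixed points are isolated if and only if
$\widehat\rho(j)\neq1$ for every $j\in\mathcal J$.

In this case, we lift each $\widehat\rho(j_i)$ to a matrix $s_i\in U(2)$
with eigenvalues $1$ and $-1$. The product $s_1\cdots s_{2g+2}$ is a
scalar matrix of determinant one, so it is $\pm1$. After replacing $s_1$
by $-s_1$ if necessary, it is $1$. By \eqref{eq6.1}, $\widehat\rho$ lifts
to $U(2)$. Hence $X$ is the projectivization of a flat bundle, and
$\deg E$ is even.
\end{proof}

We now come to the main result of this section.

\begin{prop}\label{prop6.2}
There is a nonzero obstruction for $L$ if and only if conditions
{\em{(a)}} and {\em{(b)}} of Theorem \ref{thm1.3} hold. In this case, the
obstructions for $L$ form a one-dimensional space.
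\end{prop}

\begin{proof}
Write $F=H^g\otimes\mathcal U$. Then $\mathcal U$ is the flat bundle
attached to a unitary action of $\Gamma$ on $U$. Each $\gamma\in\Gamma$
acts as a scalar multiple of the map induced by $\rho(\gamma)$. Let
$N\subset U\otimes U$ be the kernel of the multiplication map, and let
$\mathcal N\subset\mathcal U\otimes\mathcal U$ be the corresponding flat
subbundle. The obstructions for $L$ are the obstructions for $(F,F)$ that
vanish on $H^0(H^{2g}\otimes\mathcal N)$.

In Steps \ref{step6.1}--\ref{step6.4}, we assume that $e$ is a nonzero
obstruction for $L$. In Step \ref{step6.5}, we prove the converse.

\setcounter{step}{0}
\begin{step}\label{step6.1}
We show that $U^\Gamma=0$. Let $U=U_0\oplus U_1$ be the invariant
decomposition with $U_1=U^\Gamma$, and let $F=F_0\oplus F_1$ be the
corresponding decomposition of $F$.

For $z\in H^0(H^{2g}(-R))$, we define a bilinear form on $U$ by
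$$
\varphi_z(u,v)=e\bigl(z\cdot(u\otimes v)^\Gamma\bigr).
$$
Here $(u\otimes v)^\Gamma$ is the orthogonal projection to
$(U\otimes U)^\Gamma=H^0(\mathcal U\otimes\mathcal U)$. This projection
preserves $N$, so $\varphi_z$ is a Hankel form. We have
$$
(U\otimes U)^\Gamma=(U_0\otimes U_0)^\Gamma\oplus(U_1\otimes U_1),
$$
and $e$ kills $z\cdot(U_0\otimes U_0)^\Gamma$ by Proposition \ref{prop3.3}
(iii). So $\varphi_z(u,v)$ depends only on the components of $u$ and $v$
in $U_1$. In particular, $\varphi_z(u,\gamma v)=\varphi_z(u,v)$ for every
$\gamma\in\Gamma$.

By Lemma \ref{lem4.2}, $\varphi_z$ is a combination of the evaluations at
the two fixed points of $\rho(\gamma)$ whenever $\rho(\gamma)\neq1$.
Evaluations at four distinct points are linearly independent on
$S^{2a}\mathbb C^2$. Hence any point that occurs with a nonzero
coefficient is fixed by all of $\rho(\Gamma)$. There is no such point, so
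$\varphi_z=0$.

Together with Proposition \ref{prop3.3} (i) and (ii), this shows that $e$
vanishes on $H^0(F_1\otimes F)$. By Lemma \ref{lem4.1}, $F_1=0$.
\end{step}

\begin{step}\label{step6.2}
By Step \ref{step6.1} and Proposition \ref{prop3.3} (iii), $e=e_\beta$
for a unique section $\beta$ of
$(\mathcal U\otimes\iota^*\mathcal U)^*$, and $\beta$ is parallel. For
$j\in\widehat\Gamma\setminus\Gamma$, it pairs the fibers at
$z\in\mathbb H$ and at $jz$ by a bilinear form $\beta_j$ on $U$ that does
not depend on $z$. Giving $\beta$ is the same as giving a family
$(\beta_j)$ such that
\begin{equation}\label{eq6.2}
\beta_{\gamma'j\gamma^{-1}}(\gamma u,\gamma'v)=\beta_j(u,v)
\qquad(\gamma,\gamma'\in\Gamma).
\end{equation}
For $j\in\mathcal J$, the value of $\beta$ at the fixed point of $j$ is
$\beta_j$. These forms have three properties.
\begin{itemize}
\item[(1)] The form $\beta_j$ is symmetric for $j\in\mathcal J$. Indeed,
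the family $(u,v)\mapsto\beta_{j^{-1}}(v,u)$ also satisfies
\eqref{eq6.2}. It defines the same obstruction because $e$ is symmetric,
so it coincides with $\beta$.
\item[(2)] The form $\beta_j$ is nondegenerate. Indeed, by \eqref{eq6.2}
its left kernel is $\Gamma$-invariant and independent of $j$. It defines a
direct summand $F'$ of $F$ such that $e$ vanishes on $H^0(F'\otimes F)$.
So it is zero by Lemma \ref{lem4.1}.
\item[(3)] The difference $\beta_j-\beta_{j'}$ is a Hankel form for all
$j,j'\in\mathcal J$. Indeed, $e$ vanishes on
$H^0(H^{2g}\otimes\mathcal N)$. By Lemma \ref{lem3.2}, the restrictions
$\beta(w)|_{\mathcal N_w}$ are the values of a section of $\mathcal N^*$.
That section is parallel, so $\beta_j|_N$ does not depend on
$j\in\mathcal J$.
\end{itemize}
\end{step}

\begin{step}\label{step6.3}
Let $j,j'\in\mathcal J$ and put $\gamma=jj'$. Since
$j\gamma j=\gamma^{-1}$, the element $\gamma^{-k}j$ belongs to
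$\mathcal J$ for every integer $k$, and $\gamma^{-1}j=j'$. By
\eqref{eq6.2},
\begin{equation}\label{eq6.3}
\beta_{\gamma^{-k}j}(u,v)=\beta_j(u,\gamma^kv).
\end{equation}
We put $\varphi(u,v)=\beta_j(u,(\gamma-1)v)$. By (3) and \eqref{eq6.3},
both $\varphi$ and $\varphi(\cdot,\gamma\,\cdot)$ are Hankel forms.

Suppose that $\rho(\gamma)\neq1$. Let $u_0,\ldots,u_a$ be the eigenbasis
for $\gamma$ from the proof of Lemma \ref{lem4.2}. By that lemma,
\begin{equation}\label{eq6.4}
\varphi(u_k,u_i)=0\quad\text{unless $k=i=0$ or $k=i=a$}.
\end{equation}
By (2), it follows that $\gamma u_i=u_i$ for $0<i<a$. Two consecutive
vectors $u_i$ have different eigenvalues. Hence $a=2$. As $\rho$ is
nontrivial, such a pair $j,j'$ does exist. Therefore $a=2$.
\end{step}

\begin{step}\label{step6.4}
Now $U=S^2\mathbb C^2$ is the complexification of the standard
representation of $SO(3)$. Let $Q$ be its invariant symmetric form. We
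can write $L=\omega_{X/C}^{-1}\otimes\pi^*(H^g\otimes\chi)$ for a line
bundle $\chi$ of degree zero, which we identify with a unitary character
of $\Gamma$. Then $\gamma$ acts on $U$ as $\chi(\gamma)\rho(\gamma)$.

For $j\in\mathcal J$, we write $\beta_j(u,v)=Q(u,b_jv)$. By (1) and (2),
$b_j$ is self-adjoint and invertible. The space $N$ is spanned by
$\bigwedge^2U$ and the tensor dual to $Q$. So a symmetric form
$Q(\cdot,b\,\cdot)$ is a Hankel form if and only if $\tr b=0$. By (3), the
number $\tau=\tr b_j$ does not depend on $j$.

Fix $j$, and let $\gamma=jj'$ with $\rho(\gamma)\neq1$. The vector $u_1$
spans the axis of the rotation $\rho(\gamma)$. Since $\gamma u_1=u_1$, we
get $\chi(\gamma)=1$. The eigenvalues of $\gamma$ on $u_0$ and $u_2$ are
then different from $1$. By \eqref{eq6.4} and (1), the form $\beta_j$ is
diagonal in the basis $u_0,u_1,u_2$. The only nonzero values of $Q$ on
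this basis are $Q(u_1,u_1)$ and $Q(u_0,u_2)=Q(u_2,u_0)$. Hence $b_j$
preserves the line $\mathbb Cu_1$ and exchanges $\mathbb Cu_0$ and
$\mathbb Cu_2$. It follows that $b_ju_1=\tau u_1$, that $\tau\neq0$, and
that the eigenvalues of $b_j$ are $\tau,c,-c$ for some $c\neq0$.

The nontrivial rotations $\rho(jj')$ generate $\rho(\Gamma)$, so they do
not all have the same axis. Thus the $\tau$-eigenspace of $b_j$ contains
two distinct real axes, and $c=\pm\tau$. Therefore
$$
\sigma_j=-\tau^{-1}b_j
$$
is the rotation by the angle $\pi$ about the line orthogonal to these two
axes. This holds for every $j\in\mathcal J$.

By \eqref{eq6.3}, we have $b_{j'}=\chi(jj')\,b_j\,\rho(jj')$. If
$\rho(jj')=1$, then $\chi(jj')=1$ follows by taking traces. Hence $\chi$ is
trivial on a set of generators of $\Gamma$, which is condition (b).
Moreover, $\rho(jj')=\sigma_j\sigma_{j'}$ for all $j,j'\in\mathcal J$. So
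the elements $\sigma_{j_i}$ satisfy the relations \eqref{eq6.1} and define
an extension of $\rho$ to $\widehat\Gamma$. By Lemma \ref{lem6.1},
condition (a) holds.

Finally, $\tau$ depends linearly on $e$, and we have seen that it is
nonzero whenever $e$ is nonzero. So the space of obstructions has
dimension at most one.
\end{step}

\begin{step}\label{step6.5}
Conversely, assume (a) and (b). Then $\mathcal U$ is the bundle of
trace-free endomorphisms of $E$, and it has no trivial summand because
$E$ is stable. Let $\widehat\rho$ be as in Lemma \ref{lem6.1}, and put
$$
\beta_j(u,v)=Q(u,\widehat\rho(j)^{-1}v)
\qquad(j\in\widehat\Gamma\setminus\Gamma).
$$
This family satisfies \eqref{eq6.2}. By Proposition \ref{prop3.3} (iii),
$e_\beta$ is a nonzero obstruction for $(F,F)$. For $j\in\mathcal J$, the
rotation $\widehat\rho(j)$ is self-adjoint with trace $-1$. So
$\beta_j|_N$ is one and the same $\Gamma$-invariant linear form for all
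$j\in\mathcal J$. By Lemma \ref{lem3.2}, $e_\beta$ vanishes on
$H^0(H^{2g}\otimes\mathcal N)$. Hence it is an obstruction for $L$.
\end{step}
This completes the proof.
\end{proof}

Let us record the positivity of the exceptional line bundles.

\begin{lem}\label{lem6.3}
Assume {\em{(a)}} and {\em{(b)}}. Then $L\equiv K_X+4A$ with
$A=\xi+\frac12f$. We have $A^2=1$ and $A\cdot D\geq1$ for every nonzero
effective divisor $D$. In particular, $L$ is very ample.
\end{lem}

\begin{proof}
By Lemma \ref{lem6.1}, $\deg E$ is even. So $D\equiv b\xi+\nu f$ with
integers $b,\nu\geq0$, and $A\cdot D=b/2+\nu$. The case $(b,\nu)=(1,0)$
does not occur, since a stable bundle of degree zero has no sections.
Hence $A\cdot D\geq1$.

Reider's theorem \cite{reider} says that if $T$ is a nef divisor with
$T^2\geq10$ and $K_X+T$ is not very ample, then $T\cdot D\leq2$ for some
nonzero effective divisor $D$. We apply it to $T=L-K_X$.
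\end{proof}

We end this section by constructing the exceptional surfaces.

\begin{ex}\label{ex6.4}
Let $C$ be any hyperelliptic curve. Choose linearly independent vectors
$n_1,n_2,n_3\in\mathbb R^3$, and let $\sigma_k$ be the rotation by the
angle $\pi$ about $n_k$. We define $\widehat\rho$ by sending $j_1$ and
$j_2$ to $\sigma_1$, sending $j_3$ and $j_4$ to $\sigma_2$, and sending
the remaining $2g-2$ generators to $\sigma_3$. The relations
\eqref{eq6.1} hold. The group $\widehat\rho(\Gamma)$ contains the
nontrivial rotations $\sigma_1\sigma_2$ and $\sigma_2\sigma_3$. Their axes
$n_1\times n_2$ and $n_2\times n_3$ are not parallel. So
$\widehat\rho(\Gamma)$ fixes no point of $\mathbb P^1$, and
$(\mathbb H\times\mathbb P^1)/\Gamma$ is the projectivization of a stable
bundle. It satisfies (a) by Lemma \ref{lem6.1}.
\end{ex}

\section{Normal generation of adjoint bundles}\label{sec7}

In this last section, we put the pieces together. We first recall how
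Theorem \ref{thm2.2} applies to ruled surfaces.

\begin{lem}[{see \cite{butler}}]\label{lem7.1}
Let $\pi\colon X\to C$ be a $\mathbb P^1$-bundle, and let $L$ be a line
bundle of positive degree on the fibers. Assume that either
$\mu^-(\pi_*L)>2g$ and $k\geq1$, or $\mu^-(\pi_*L)=2g>0$ and $k\geq2$.
Then
$$
H^0(L)\otimes H^0(L^k)\to H^0(L^{k+1})
$$
is surjective.
\end{lem}

\begin{proof}
The map $\pi_*L\otimes\pi_*L^k\to\pi_*L^{k+1}$ is a split surjection, and
$\mu^-(\pi_*L^k)=k\mu^-(\pi_*L)>2g$. So the lemma follows from Theorem
\ref{thm2.2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.3}]
By Lemma \ref{lem7.1}, $L$ is normally generated if and only if every
obstruction for $L$ is zero. The space of obstructions is dual to the
cokernel of $S^2H^0(L)\to H^0(L^2)$. Propositions \ref{prop5.1} and
\ref{prop6.2} determine this space. The remaining assertions are Lemma
\ref{lem6.1}, Lemma \ref{lem6.3}, and Example \ref{ex6.4}.
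\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1.4}]
Write $X=\mathbb P(E)$. We put $T=A_1+\cdots+A_4+B$ and $L=K_X+T$. Then
$a=L\cdot f\geq2$.

\begin{case}
Assume that $E$ is not stable. Then $E$ has a quotient line bundle of
degree at most $\mu(E)$. The corresponding section $C_0$ satisfies
$C_0^2\leq0$, and
$$
\mu^-(\pi_*L)=L\cdot C_0=2g-2-C_0^2+T\cdot C_0\geq2g+2.
$$
So $L$ is normally generated by Lemma \ref{lem7.1}.
\end{case}

\begin{case}
Assume that $E$ is stable, so that $g\geq1$. With $\xi$ as in Section
\ref{sec4}, we have
$$
\mu(\pi_*L)=2g-2+T\cdot\xi.
$$
Each $A_i\cdot\xi$ is positive, since
$A_i^2=2(A_i\cdot f)(A_i\cdot\xi)$. It lies in $\frac12\mathbb Z$, and it
lies in $\mathbb Z$ when $\deg E$ is even. Hence $\mu(\pi_*L)\geq2g$, and
equality forces $\deg E$ to be odd. If the inequality is strict, we apply
Lemma \ref{lem7.1}. If equality holds and $g\geq2$, we apply Theorem
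\ref{thm1.3}, whose exceptions have even degree.

It remains to treat equality when $g=1$. Let $C_0$ be a section with
$C_0^2=1$, and write $L\equiv aC_0+bf$. Homma proved that $L$ is normally
generated if $a\geq1$, $a+b\geq3$, and $a+2b\geq3$ (see \cite{homma} and
\cite{gallego-purnaprajna}). In our situation, $a/2+b=\mu(\pi_*L)=2$. So
$a+2b=4$ and $a+b=2+a/2\geq3$.
\end{case}
In both cases, $L$ is normally generated.
\end{proof}

\end{document}
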